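\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ass}[equation]{Assumption}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[The split Beilinson--Hodge conjecture]{The split Beilinson--Hodge conjecture implies the Bloch--Beilinson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
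Let $k\subseteq\C$ be algebraically closed, $X$ a smooth projective $k$-variety, and $\eta$ the generic point of a second $k$-variety. The split case of the relative Beilinson--Hodge conjecture predicts that every Hodge class in $H^{2r-m}(X\times\eta,\Q(r))$ comes from $\CH^r(X\times\eta,m)\otimes\Q$. We prove, with no standing hypothesis, that the case $m=1$ is equivalent to the conjunction of the Hodge conjecture, the Bloch--Beilinson--Murre conjecture, and the equality of $F^2$ with the Abel--Jacobi kernel. In particular it implies that all Chow motives are finite dimensional. Assuming a motivic $t$-structure, we also prove that the split case in all bidegrees is equivalent to its special case $X=\Spec(k)$, conjectured by de Jeu and Lewis, and that both follow from fullness of the Hodge realization.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the split case of a conjecture of de Jeu, Lewis and Patel \cite[Conjecture~1.1]{dJLP}, which began as a question of Kang and Lewis \cite{KL}.

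\begin{conj}\label{BH}
Let $X$ and $S$ be smooth projective varieties over an algebraically closed field $k\subseteq\C$. Let $\eta$ be the generic point of $S$, and put $X_\eta=X\times\eta$. For all $r,m\geq0$ the class map
\[
\cl_{r,m}:\CH^r(X_\eta,m)\otimes\Q\longrightarrow
\Hom_{\mathrm{MHS}}\big(\Q(0),H^{2r-m}(X_\eta,\Q(r))\big)
\]
is surjective.
\end{conj}

Both sides are direct limits of the corresponding groups for $X\times U$, as $U$ runs through the dense open subsets of $S$. The case $m=0$ amounts to the Hodge conjecture. The case $X=\Spec(k)$ is statement (S3) of de Jeu and Lewis \cite{dJL}. For $r=m$, that statement is a Hodge-theoretic counterpart of the Bloch--Kato theorem.

The main results of \cite{Lew} and \cite{dJLP} on the generic point concern $m=1$. They involve three other conjectures: the Hodge conjecture; the injectivity of Abel--Jacobi maps over $\overline\Q$, which supplies a Bloch--Beilinson filtration $F^\bullet$ on Chow groups; and the equality $F^2=\ker AJ$. Granting the first two, Lewis showed that the third is equivalent to the case $X=\Spec(\C)$. Granting all three, de Jeu, Lewis and Patel treated arbitrary $X$ for two kinds of base $S$, namely products of curves and varieties whose cohomology is algebraic outside the middle degree. One wants to know whether hypotheses of this strength are needed, and what happens for $m\geq2$. We address both questions.

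\medskip
Firstly, we prove in Theorem~\ref{main1}, without assuming any conjecture, that
\[
\text{Conjecture~\ref{BH} for }m=1
\quad\Longleftrightarrow\quad
\begin{cases}
\text{the Hodge conjecture,}\\
\text{the Bloch--Beilinson--Murre conjecture,}\\
\text{and }F^2=\ker AJ.
\end{cases}
\]
The main point is the implication from left to right. The left side asserts only that certain cycles exist. It nevertheless yields the full Bloch--Beilinson filtration, and with it the Kimura--O'Sullivan finite-dimensionality conjecture, Beauville's conjecture on abelian varieties, and weak Lefschetz for rational Chow groups (Corollary~\ref{consequences}).

\medskip
Secondly, we treat all $r$ and $m$, assuming that Voevodsky's category has a motivic $t$-structure. Theorem~\ref{main2} shows that Conjecture~\ref{BH} is then equivalent to (S3). A deduction of this kind was considered out of reach in \cite[\S1]{dJLP}. The theorem also identifies both statements with an explicit part of the conjecture that the Hodge realization of mixed motives is full.

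These theorems determine the strength of Conjecture~\ref{BH}. They do not prove it outright, and they say nothing about families that are not products.

\medskip
We indicate the closest earlier work.

\medskip
\noindent 1. Jannsen \cite[\S9]{Ja1} observed that surjectivity of $\cl_{r,1}$ on \emph{all} smooth varieties would make the Abel--Jacobi map injective, which it is not over $\C$. M.~Saito \cite{Sa} deduced surjectivity over $\overline\Q$, in all bidegrees, from the Hodge conjecture and injectivity of the regulators. At the generic point, injectivity is replaced by a condition on the coniveau filtration of \cite{Ja3}. This translation is due to Kang and Lewis, and we recall it in \S\ref{known}. Voisin \cite{Vo} drew consequences for Bloch's conjecture from another coniveau condition, that cycles in $F^r\CH^r$ are algebraically trivial. Our new step is to use the \emph{relative} coniveau condition to move correspondences past a divisor (\S\ref{split}). The ensuing induction is in the spirit of Rost's nilpotence lemma. Our proof of the implication from right to left extends the method of \cite{dJLP}.

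\medskip
\noindent 2. The study of generic points by means of $n$-motives and the motivic $t$-structure goes back to Beilinson \cite{Be1}; see also \cite{Deg}. The auxiliary vanishing result, Theorem~\ref{vanishing}, belongs to that circle of ideas, and we prove it in full.

\section{Notation}

\noindent $\bullet_0$ Varieties are quasi-projective over a fixed algebraically closed field $k\subseteq\C$. Smooth varieties may be disconnected, and we treat their components separately when necessary. Chow groups have rational coefficients, and $H^i(Z)=H^i(Z(\C),\Q)$. A conjecture is said to hold if it holds for all smooth projective varieties over $k$.

\medskip
\noindent $\bullet_1$ For a mixed Hodge structure $H$, the Hodge classes form the group $\Gamma H=\Hom_{\mathrm{MHS}}(\Q(0),H)$, and $JH=\mathrm{Ext}^1_{\mathrm{MHS}}(\Q(0),H)$. For smooth projective $Z$, we write $\CH^r_{AJ}(Z)$ for the kernel of
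\[
AJ:\CH^r_{\hom}(Z)\to JH^{2r-1}(Z)(r).
\]

\medskip
\noindent $\bullet_2$ For smooth projective $Y$ and $Z$, put $\Corr^e(Y,Z)=\CH^{\dim Y+e}(Y\times Z)$. The subscripts $\hom$ and $AJ$ refer to the cycle on $Y\times Z$. The Abel--Jacobi map commutes with correspondences, so a homologically trivial correspondence maps $\CH_{\hom}$ into $\CH_{AJ}$. Since $g\circ f=(1\otimes g)_*f$, the composite of two homologically trivial correspondences is Abel--Jacobi trivial.

\medskip
\noindent $\bullet_3$ A \emph{quasi-inverse} of $f\in\Corr^e(Y,Z)$ is an element $\theta\in\Corr^{-e}(Z,Y)$ for which $f\theta f-f$ is homologically trivial. Polarizable Hodge structures are semisimple, so the Hodge conjecture implies that quasi-inverses exist.

\medskip
\noindent $\bullet_4$ A \emph{divisor map} to a smooth projective variety $S$ is a morphism $\iota:D\to S$ with $D$ smooth projective of dimension $\dim S-1$, possibly empty. It defines $\iota_*\in\Corr^1(D,S)$. A class $\gamma\in\CH^r(X\times S)$ is \emph{vertical} if it vanishes on $X_\eta$. This is automatic when $r>\dim X$. By localization and resolution of singularities, $\gamma$ is vertical if and only if
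\[
\gamma=(1\times\iota)_*y=\iota_*\circ y
\]
for some divisor map $\iota$ and some $y\in\CH^{r-1}(X\times D)$. The classes for which $y$ can be taken homologically trivial form a subgroup $N^1_S\CH^r(X\times S)$.

\section{What is known}\label{known}

We need the description of $\cl_{r,1}$ given in \cite[\S\S2--3]{KL}. We include the proof, since our definition of $N^1_S$ uses desingularized divisors.

Put $Z=X\times S$. Let $D_0\subset S$ be closed of pure codimension one, $U=S\setminus D_0$, and $Y=X\times D_0$. Choose a divisor map $\iota:D\to S$ with image $D_0$, and put $\sigma=1\times\iota$. By \cite[\S8.2]{De}, $H^n_Y(Z)$ has weights $\geq n$, and
\begin{equation}\label{weights}
W_nH^n_Y(Z)=\mathrm{im}\big(H^{n-2}(X\times D)(-1)\to H^n_Y(Z)\big).
\end{equation}
Hence the image of $H^n_Y(Z)$ in $H^n(Z)$ is the image of $\sigma_*$.

\begin{lemma}\label{lift}
Assume the Hodge conjecture. If $y\in\CH^{r-1}(Y)$ has class zero in $H^{2r}_Y(Z)(r)$, then it is the image of an element of $\CH^{r-1}_{\hom}(X\times D)$.
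\end{lemma}

\begin{proof}
Let $D'$ be smooth projective and surject onto $D\times_{D_0}D$, with projections $p_1,p_2$ to $D$. The sequence
\[
H_j(X\times D')\xrightarrow{p_{1*}-p_{2*}}H_j(X\times D)\longrightarrow H_j(Y)
\]
is exact, by the degeneration of the weight spectral sequence of a smooth proper hypercovering \cite[\S8.2]{De}. Lift $y$ to a cycle $\tilde y$ on $X\times D$. By Poincar\'e duality, $[\tilde y]$ maps to zero in the homology of $Y$. Semisimplicity and the Hodge conjecture give a cycle $v$ on $X\times D'$ with $[\tilde y]=(p_{1*}-p_{2*})[v]$. Then $\tilde y-(p_{1*}-p_{2*})v$ is the required lift.
\end{proof}

Let $Q$ be the quotient of $H^{2r-1}(Z)(r)$ by the image of $\sigma_*$. It is pure of weight $-1$. Let a superscript $\circ$ denote the classes that map to zero in $H^{2r}(Z)(r)$. Localization gives the following diagram with exact rows, commutative up to sign (\cite[\S9]{Ja1}, \cite[(2.3)]{KL}):
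\begin{equation}\label{diagram}
\begin{CD}
\CH^r(X\times U,1)@>\partial>>\CH^{r-1}(Y)^\circ@>>>\CH^r_{\hom}(Z)\\
@V\cl_{r,1}VV @VVV @VVAJV\\
\Gamma H^{2r-1}(X\times U)(r)@>\partial>>\Gamma H^{2r}_Y(Z)(r)^\circ@>>>JQ.
\end{CD}
\end{equation}
The lower map $\partial$ is injective, because $\Gamma Q=0$.

\begin{prop}[{\cite[Corollary~3.6]{KL}}]\label{criterion}
Assume the Hodge conjecture, and fix $X$, $S$ and $r$. The map $\cl_{r,1}$ is surjective for $X_\eta$ if and only if every vertical class in $\CH^r_{AJ}(X\times S)$ lies in $N^1_S\CH^r(X\times S)$.
\end{prop}

\begin{proof}
Suppose that $\cl_{r,1}$ is surjective, and let $\gamma\in\CH^r_{AJ}(Z)$ be the image of $y\in\CH^{r-1}(Y)$. By \eqref{diagram}, $[y]=\partial\alpha$ for a Hodge class $\alpha$. After enlarging $D_0$ we therefore have $[y]=[\partial\xi]$ for some $\xi\in\CH^r(X\times U,1)$. The cycle $y-\partial\xi$ still maps to $\gamma$, and Lemma~\ref{lift} applies to it.

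Conversely, let $\alpha\in\Gamma H^{2r-1}(X\times U)(r)$. By \eqref{weights} and the Hodge conjecture, $\partial\alpha$ is the image of the class of some $y\in\CH^{r-1}(X\times D)$. The cycle $\gamma=\sigma_*y$ is homologically trivial, and $AJ(\gamma)$ comes from $J(\mathrm{im}\,\sigma_*)$ by \eqref{diagram}. Let $\theta$ be a quasi-inverse of $\sigma_*$. Replacing $y$ by $y-\theta_*\gamma$ preserves $[y]$ and makes $AJ(\gamma)=0$.

By hypothesis, $\gamma$ is now also the image of a homologically trivial cycle $y'$ on some $X\times D'$. Enlarge $D_0$ to contain the image of $D'$. Then $y-y'=\partial\xi$ in $\CH^{r-1}(Y)$ for some $\xi$. Since the lower $\partial$ in \eqref{diagram} is injective, $\alpha=\pm\cl_{r,1}(\xi)$.
\end{proof}

\section{The split case and nilpotence}\label{split}

In this section we assume only the following part of Conjecture~\ref{BH}:
\begin{equation}\label{hyp}
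\cl_{r,1}\text{ is surjective for }X_\eta\text{ whenever }r=\dim X+1.
\end{equation}

\subsection{First consequences}

\begin{prop}\label{move}
Assume \eqref{hyp}.
\begin{enumerate}
\item The Hodge conjecture holds.
\item Let $e\geq1$ and $\gamma\in\Corr^e_{AJ}(X,S)$. Then $\gamma=\iota_*\circ g$ for a divisor map $\iota:D\to S$ and some $g\in\Corr^{e-1}_{\hom}(X,D)$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\cl_{r,1}$ is surjective whenever $r>\dim X$. To see this, pull a Hodge class back to $X\times\mathbb P^{r-1-\dim X}\times\eta$, apply \eqref{hyp}, and restrict to a point of the projective space. In particular, taking $X=\Spec(k)$ gives
\begin{equation}\label{noHodge}
\Gamma H^{2r-1}(\eta)(r)=0\qquad(r\geq2),
\end{equation}
since $\CH^r(\eta,1)=0$ in that range.

We prove by induction on $p$ that every $\alpha\in\Gamma H^{2p}(Z)(p)$ is algebraic, for all smooth projective $Z$. The case $p=0$ is clear. If $p\geq1$, then \eqref{noHodge} shows that
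\[
\alpha\times[dt/t]\in\Gamma H^{2p+1}(Z\times\mathbb G_m)(p+1)
\]
vanishes on a dense open subset. Its residue at the generic points of $Z\times\{0\}$ therefore vanishes, so $\alpha$ is zero on a dense open subset of $Z$. By \eqref{weights} and semisimplicity, $\alpha=\iota_*\beta$ for a divisor map $\iota:D\to Z$ and some $\beta\in\Gamma H^{2p-2}(D)(p-1)$. By induction $\beta$ is algebraic, which proves (1).

The class $\gamma$ in (2) has codimension $\dim X+e>\dim X$. So it is vertical, and (2) follows from Proposition~\ref{criterion}.
\end{proof}

\begin{ex}
The mechanism is already visible for connected surfaces $Z',Z$ with $H^1=0$. A correspondence $f\in\Corr^0_{\hom}(Z',Z)$ is Abel--Jacobi trivial, since $H^3(Z'\times Z)=0$. Write a zero-cycle of degree zero on $Z'$ as $z=\iota'_*w$, with $w$ of degree zero on a smooth connected curve $D'$. Proposition~\ref{move} gives $f\circ\iota'_*=\iota_*\circ g$, where $g$ is a homologically trivial correspondence between curves. Abel's theorem gives $g_*w=0$, and hence $f_*z=0$.
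\end{ex}

\subsection{Moving correspondences past a divisor}

In general, two homologically trivial correspondences can be exchanged for one that acts in codimension one less.

\begin{thm}\label{nilpotence}
Assume \eqref{hyp}. Let $r\geq0$, let $Z_0,\dots,Z_{2^r}$ be smooth projective, and let $f_j\in\Corr^0_{\hom}(Z_{j-1},Z_j)$ for $1\leq j\leq2^r$. Then $f_{2^r}\circ\cdots\circ f_1$ acts as zero on $\CH^r(Z_0)$.

Consequently, the ideal $\Corr^0_{\hom}(Z,Z)$ is nilpotent for every smooth projective $Z$.
\end{thm}

\begin{proof}
We use induction on $r$, for all varieties at once. The case $r=0$ holds because $\CH^0_{\hom}=0$.

Let $r\geq1$ and $z\in\CH^r(Z_0)$. Write $z=\iota_{0*}w$, with $\iota_0:D_0\to Z_0$ a divisor map and $w\in\CH^{r-1}(D_0)$. Suppose that a divisor map $\iota_{j-1}:D_{j-1}\to Z_{2j-2}$ has been chosen, where $1\leq j\leq2^{r-1}$. By $\bullet_2$, the correspondence
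\[
f_{2j}\circ f_{2j-1}\circ\iota_{j-1*}\in\Corr^1(D_{j-1},Z_{2j})
\]
is Abel--Jacobi trivial. Proposition~\ref{move} writes it as $\iota_{j*}\circ g_j$, with $\iota_j:D_j\to Z_{2j}$ a divisor map and $g_j\in\Corr^0_{\hom}(D_{j-1},D_j)$. With $n=2^{r-1}$ we obtain
\[
(f_{2n}\circ\cdots\circ f_1)_*z=\iota_{n*}(g_n\circ\cdots\circ g_1)_*w.
\]
The right side vanishes by induction.

For the last assertion, put $d=\dim Z$. Apply the first assertion to the correspondences $1\otimes f_j$ on $Z\times Z$ and to the diagonal in $\CH^d(Z\times Z)$. It gives $f_{2^d}\circ\cdots\circ f_1=0$.
\end{proof}

\section{Generalities}

We collect the facts about filtrations and motives that the main theorems require. Hypothesis \eqref{hyp} is no longer assumed.

\subsection{Chow--K\"unneth decompositions}

A Chow--K\"unneth decomposition of a smooth projective variety $Z$ is a family of orthogonal idempotents $\pi_i\in\Corr^0(Z,Z)$, with sum the diagonal, such that $\pi_i$ acts on cohomology as the projection to $H^i(Z)$. Given one, put
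\[
F^\nu\CH^r(Z)=\sum_{i\leq2r-\nu}\pi_{i*}\CH^r(Z).
\]
We use the Bloch--Beilinson conjecture in Murre's form \cite{Mu}. For its equivalence with Beilinson's form, see \cite[Theorem~5.2]{Ja2}.

\begin{conj}\label{Murre}
\textup{(A)} Every smooth projective $Z$ has a Chow--K\"unneth decomposition. Moreover, for every such decomposition:
\begin{enumerate}
\item[(B)] $\pi_{i*}\CH^r(Z)=0$ unless $r\leq i\leq2r$;
\item[(C)] the filtration $F^\bullet$ does not depend on the decomposition;
\item[(D)] $F^1\CH^r(Z)=\CH^r_{\hom}(Z)$.
\end{enumerate}
\end{conj}

\begin{conj}\label{kerAJ}
$F^2\CH^r(Z)=\CH^r_{AJ}(Z)$ for all $Z$ and $r$.
\end{conj}

By functoriality one always has $F^1\subseteq\CH_{\hom}$ and $F^2\subseteq\CH_{AJ}$. Thus (D) is equivalent to
\begin{equation}\label{Dform}
\pi_{i*}\CH^r_{\hom}(Z)=0\qquad(i\geq2r).
\end{equation}

Given decompositions of $Y$ and $Z$, the idempotents
\[
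\Pi_n=\sum_{2\dim Y-i+j=n}{}^t\pi_i^Y\otimes\pi_j^Z
\]
form a decomposition of $Y\times Z$. For every correspondence $f$ from $Y$ to $Z$,
\begin{equation}\label{degree}
\pi_j^Z\circ f\circ\pi_i^Y\ \text{ is fixed by }\ \Pi_{2\dim Y-i+j}.
\end{equation}

The next lemma is standard; compare \cite[\S5]{Ja2}.

\begin{lemma}\label{formal}
Assume the Hodge conjecture, \textup{(A)} and \textup{(D)}.
\begin{enumerate}
\item Let $f\in\Corr^e(Y,Z)$ and $j\geq i+2e$. If $\pi_j^Zf\pi_i^Y$ is homologically trivial, then it is zero.
\item Correspondences preserve $F^\nu$, and homologically trivial correspondences map $F^\nu$ into $F^{\nu+1}$.
\item Each $\pi_j^Z$ factors as $b\circ a$, with $a\in\Corr^0(Z,Z')$, $b\in\Corr^0(Z',Z)$ and $\dim Z'\leq j$.
\item \textup{(B)} and \textup{(C)} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from \eqref{degree} and \eqref{Dform} on $Y\times Z$. Its hypothesis holds whenever $j>i+2e$, and also when $j=i+2e$ and $f$ is homologically trivial. This gives (2).

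For (3) we may assume $j<\dim Z$. Let $Z'\subset Z$ be a smooth linear section of dimension $j$, let $u\in\Corr^0(Z,Z')$ be the restriction, and let $\theta$ be a quasi-inverse of $u$. By weak Lefschetz, $u$ is injective on $H^j(Z)$, so $\theta u$ is the identity there. Hence $\pi_j(\theta u-1)\pi_j=0$ by (1), which says that $\pi_j=(\pi_j\theta)(u\pi_j)$.

Statement (3) gives (B) for $i<r$, and \eqref{Dform} gives it for $i>2r$. For (C), apply (2) to the identity of $Z$, with different decompositions on source and target.
\end{proof}

\subsection{Mixed motives}\label{mixed}

This subsection is not used in the proof of Theorem~\ref{main1}.

Let $DM$ be Voevodsky's category of geometric motives over $k$ with rational coefficients. For smooth $U$, let $R(U)$ be the dual of its motive, so that
\[
\CH^r(U,m)=\Hom\big(\Q,R(U)(r)[2r-m]\big).
\]
The Betti realization induces $\cl_{r,m}$. Its cohomology groups carry functorial mixed Hodge structures, compatible with tensor products and with those of Deligne \cite{Hu}.

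\begin{ass}\label{T}
There is a non-degenerate $t$-structure on $DM$ for which the tensor product and the Betti realization are $t$-exact.
\end{ass}

We make this assumption for the rest of the subsection. Let $\M$ be the heart, and let $\sH^i(U)\in\M$ be the $i$-th cohomology object of $R(U)$. Beilinson \cite[\S\S1.3--1.5]{Be2} proves the following facts.
\begin{itemize}
\item The $t$-structure is bounded, and $\M$ is Tannakian with the Betti realization as fibre functor. In particular, objects of $\M$ have finite length and the realization is exact and faithful on $\M$.
\item For smooth projective $Y$, one has $R(Y)\simeq\bigoplus_w\sH^w(Y)[-w]$, and each $\sH^w(Y)$ is semisimple.
\item Every simple object of $\M$ is a Tate twist of a summand of such an $\sH^w(Y)$.
\end{itemize}
By the K\"unneth formula, tensor products of simple objects are then semisimple. A \emph{Hodge class in} $E\in\M$ means a Hodge class in its realization. Such a class is \emph{motivic} if it comes from a morphism $\Q\to E$.

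For $n\in\Z$, let $\M_n$ be the Serre subcategory of $\M$ generated by the objects
\[
\sH^w(Y)(-a),\qquad Y\text{ smooth projective},\quad a\in\Z,\quad w+a\leq n.
\]
Let $\M_n^+\subseteq\M_n$ be generated by those with $a\geq0$. In both definitions one may require $\dim Y=w$, by passing to a linear section of $Y$ or multiplying by a projective space. The following properties are immediate.
\begin{itemize}
\item $\M_n(-1)=\M_{n+1}$ and $\M_n\otimes\M_{n'}\subseteq\M_{n+n'}$.
\item If $E\in\M_n$, then $E(-a)\in\M^+_{n+a}$ for all large $a$.
\item The Hodge types $(p,q)$ of an object of $\M_n$ satisfy $p,q\leq n$.
\end{itemize}
Hence for every nonzero $E\in\M$ there is a least $n$ with $E\in\M_n$, and objects of $\M_{-1}$ contain no nonzero Hodge class.

\begin{lemma}\label{gysin}
Let $U$ be smooth and $V\subseteq U$ dense open. Then $\sH^i(U)\in\M_i^+$, and the kernel of $\sH^i(U)\to\sH^i(V)$ lies in $\M_{i-1}$.
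\end{lemma}

\begin{proof}
We use induction on $\dim U$. If $B=U\setminus V$ is smooth of codimension $c\geq1$, the Gysin sequence is
\[
\sH^{i-2c}(B)(-c)\to\sH^i(U)\to\sH^i(V)\to\sH^{i-2c+1}(B)(-c).
\]
Its outer terms lie in $\M^+_{i-c}$ and $\M^+_{i-c+1}$. Stratifying $U\setminus V$ in general, we find that restriction has kernel in $\M^+_{i-1}$ and cokernel in $\M^+_i$. Applied to the inclusion of $U$ in a smooth projective compactification, this also proves the first assertion.
\end{proof}

For $N\in\M$, we write $\Hom(N,R(\eta)[\ell])$ for the direct limit of the groups $\Hom_{DM}(N,R(U)[\ell])$ over the dense open subsets $U\subseteq S$. We use the same convention for $\sH^i(\eta)$ and for the truncations of $R(\eta)$. Truncation triangles are functorial, so they give long exact sequences of these limits.

\begin{lemma}\label{dimension}
If $N\in\M_n$ and $\ell>n$, then $\Hom(N,R(\eta)[\ell])=0$.
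\end{lemma}

\begin{proof}
We may assume that $N$ is simple. It is then a summand of $R(Y)(-a)[w]$, where $\dim Y=w$ and $w+a\leq n$. Since $R(Y)^\vee=R(Y)(w)[2w]$, the group in question is a summand of
\[
\CH^{w+a}(Y\times\eta,\,w+2a-\ell).
\]
This vanishes if either index is negative. Otherwise its elements are represented by cycles of codimension $w+a$ on a scheme of dimension $2w+2a-\ell<w+a$, so it vanishes again.
\end{proof}

\section{Main results}

\subsection{The case $m=1$}

No conjecture is assumed in this subsection.

\begin{thm}\label{main1}
For an algebraically closed field $k\subseteq\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] Conjecture~\ref{BH} holds for $m=1$ and all $r$, $X$ and $S$.
\item[(b)] Conjecture~\ref{BH} holds for $m=1$, $r=\dim X+1$ and all $X$ and $S$.
\item[(c)] The Hodge conjecture and Conjectures~\ref{Murre} and~\ref{kerAJ} hold.
\end{enumerate}
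\end{thm}

\begin{proof}
Clearly (a) implies (b). Assume (b), which is \eqref{hyp}. The Hodge conjecture holds by Proposition~\ref{move}, so the K\"unneth projectors of any $Z$ are algebraic. They lift to orthogonal idempotents, because the ideal $\Corr^0_{\hom}(Z,Z)$ is nilpotent by Theorem~\ref{nilpotence}. This proves (A).

\medskip
\noindent\emph{Step 1: \textup{(b)} implies \textup{(D)}.}
We prove \eqref{Dform} by induction on $r$, for all varieties and all decompositions. It is trivial for $r=0$. Let $r\geq1$ and $p=\sum_{j\geq2r}\pi^Z_j$. We must show that a class $z\in\CH^r_{\hom}(Z)$ with $p_*z=z$ is zero.

Since $p$ kills $H^{2r-1}(Z)$, we have $AJ(z)=0$. Proposition~\ref{move}, with $X=\Spec(k)$, gives a divisor map $\iota_0:D_0\to Z$ and a class $w_0\in\CH^{r-1}_{\hom}(D_0)$ with $z=\iota_{0*}w_0$.

Suppose that $z=\iota_{n*}w_n$ for a divisor map $\iota_n:D_n\to Z$ and some $w_n\in\CH^{r-1}_{\hom}(D_n)$. Choose a decomposition of $D_n$, and put $d=\dim D_n$ and $q=\sum_{i\leq2r-3}\pi_i^{D_n}$. The induction hypothesis gives $q_*w_n=w_n$. So the correspondence
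\[
\gamma=p\circ\iota_{n*}\circ q\in\CH^{d+1}(D_n\times Z)
\]
satisfies $\gamma_*w_n=z$. By \eqref{degree}, $\gamma$ is fixed by $\sum_{\ell\geq2d+3}\Pi_\ell$. This idempotent kills $H^{2d+2}$ and $H^{2d+1}$ of $D_n\times Z$, so $\gamma$ is homologically and Abel--Jacobi trivial.

Proposition~\ref{move} now gives $\gamma=\iota_{n+1*}\circ g_{n+1}$, with $\iota_{n+1}:D_{n+1}\to Z$ a divisor map and $g_{n+1}\in\Corr^0_{\hom}(D_n,D_{n+1})$. Put $w_{n+1}=g_{n+1*}w_n$. Then $z=\iota_{n+1*}w_{n+1}$, and the construction continues. For every $n$ we obtain
\[
z=\iota_{n*}(g_n\circ\cdots\circ g_1)_*w_0.
\]
For $n=2^{r-1}$ this is zero by Theorem~\ref{nilpotence}. Thus (D) holds, and Lemma~\ref{formal} gives the rest of Conjecture~\ref{Murre}.

\medskip
\noindent\emph{Step 2: \textup{(b)} implies Conjecture~\ref{kerAJ}.}
We prove $\CH^r_{AJ}\subseteq F^2$ by induction on $r$, the case $r=0$ being trivial. Let $r\geq1$ and $z\in\CH^r_{AJ}(Z)$. By Proposition~\ref{move} and (D), we have $z=\iota_*w$ with $w\in F^1\CH^{r-1}(D)$. If $\theta$ is a quasi-inverse of $\iota_*$, then
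\[
z=\iota_*(\theta_*z)+(\iota_*-\iota_*\theta\iota_*)_*w.
\]
Here $\theta_*z\in\CH^{r-1}_{AJ}(D)$ lies in $F^2$ by induction, and $\iota_*-\iota_*\theta\iota_*$ is homologically trivial. By Lemma~\ref{formal}(2), both terms lie in $F^2$. We have proved (c).

\medskip
\noindent\emph{Step 3: \textup{(c)} implies \textup{(a)}.}
We begin with an observation. If $c\in\Corr^0(S_1,S_2)$ and $\iota_1:D_1\to S_1$ is a divisor map, then $c\circ\iota_{1*}$ is vertical for dimension reasons. It therefore equals $\iota_{2*}\circ g$ for a divisor map $\iota_2$ to $S_2$ and some $g$. It follows that $(1\otimes c)_*$ takes vertical classes on $X\times S_1$ to vertical classes on $X\times S_2$, and takes $N^1_{S_1}$ into $N^1_{S_2}$.

By Proposition~\ref{criterion}, we must show that a vertical $\gamma\in\CH^r_{AJ}(X\times S)$ lies in $N^1_S$. Since $\gamma\in F^2$,
\[
\gamma=\sum_{i+j\leq2r-2}(\pi_i^X\otimes\pi_j^S)_*\gamma.
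\]
Fix $(i,j)$, and use Lemma~\ref{formal}(3) to write $\pi_j^S=b\circ a$ through a variety $S'$ of dimension at most $j$. By the observation, it is enough to show that $\gamma'=(\pi_i^X\otimes a)_*\gamma$ lies in $N^1_{S'}$.

Again by the observation, $\gamma'=(1\times\iota)_*y$ for a divisor map $\iota:D\to S'$ and a cycle $y$ fixed by $\pi_i^X\otimes1$. After adding components to $D$, we may assume that $D_0=\iota(D)$ is a divisor with affine complement $U'$. The class of $y$ with supports in $X\times D_0$ lies in the middle term of the exact sequence (twists omitted)
\[
H^i(X)\otimes H^{2r-i-1}(U')\to H^i(X)\otimes H^{2r-i}_{D_0}(S')\to H^i(X)\otimes H^{2r-i}(S').
\]
Its image on the right is $[\gamma']=0$. The left term vanishes, because $U'$ is affine and $2r-i-1>j\geq\dim U'$. So the class is zero, and Lemma~\ref{lift} gives $\gamma'\in N^1_{S'}$.
\end{proof}

\begin{cor}\label{consequences}
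Suppose that Conjecture~\ref{BH} holds for one value $m\geq1$ and all $r$, $X$ and $S$. Then Theorem~\ref{main1}\textup{(c)} holds, and so do the following statements.
\begin{enumerate}
\item Every Chow motive over $k$ is finite dimensional in the sense of Kimura and O'Sullivan.
\item For an abelian variety $A$, Beauville's eigenspaces $\CH^r_{(s)}(A)$ vanish for $s<0$, and $\CH^r_{(0)}(A)$ injects into cohomology.
\item If $Y$ is a smooth hyperplane section of a smooth projective $Z$, then $\CH^r(Z)\to\CH^r(Y)$ is bijective for $2r<\dim Y$.
\item Abel--Jacobi triviality is preserved under conjugation by automorphisms of $k$.
\end{enumerate}
\end{cor}

\begin{proof}
The conjecture for $m+1$ implies the conjecture for $m$. Indeed, multiply a Hodge class by $[dt/t]$, lift the product over the generic point of $S\times\mathbb P^1$, and take the residue along $t=0$. So Theorem~\ref{main1} applies.

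The remaining deductions are the usual ones. For (1), a large exterior power of the even part of the motive of $Z$, and a large symmetric power of the odd part, are defined by homologically trivial idempotents. These vanish by Theorem~\ref{nilpotence}. Statement (2) is (B) and (D) for the Deninger--Murre decomposition of $A$, whose $\pi_{2r-s}$ has image $\CH^r_{(s)}(A)$. For (3), a quasi-inverse of the restriction is inverse to it on $H^i$ for $i\leq2r$. By Lemma~\ref{formal}(1) it is inverse to it on each $\mathrm{Gr}_F^\nu\CH^r$. For (4), comparison with \'etale cohomology shows that conjugation preserves Chow--K\"unneth decompositions, and hence $F^2$.
\end{proof}

\subsection{The motive of a generic point}

From now on Assumption~\ref{T} is in force. We show that Lemma~\ref{dimension} holds for each cohomology object separately.

For a dense open $U\subseteq S$, the kernels of $\sH^i(U)\to\sH^i(V)$ stabilize as $V$ shrinks, by finiteness of length. We call the resulting quotient of $\sH^i(U)$ its \emph{stable image}. It is a subobject of $\sH^i(V)$ for all small $V$.

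\begin{thm}\label{vanishing}
Under Assumption~\ref{T}, the following hold for all $i\geq0$.
\begin{enumerate}
\item For all $S$, if $N\in\M_n$ and $i+j>n$, then $\Hom(N,\sH^i(\eta)[j])=0$.
\item The stable image of any $\sH^i(U)$ has no nonzero subobject in $\M_{i-1}$.
\item Suppose that $A\in\M_i^+$ has no nonzero subobject in $\M_{i-1}$. Then there are a smooth variety $W$ of pure dimension $i$ and a morphism $A\to\sH^i(W)$ that stays injective after restriction to any dense open subset of $W$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $i$. Let $N\in\M_n$. Statement (1) in degrees below $i$ gives $\Hom(N,\tau_{<i}R(\eta)[\ell])=0$ for $\ell>n$. Together with Lemma~\ref{dimension}, this gives $\Hom(N,\tau_{\geq i}R(\eta)[\ell])=0$ for $\ell>n$. For $i+j>n$ we therefore have a surjection
\[
\Hom\big(N,(\tau_{>i}R(\eta))[i+j-1]\big)\twoheadrightarrow\Hom\big(N,\sH^i(\eta)[j]\big).
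\]
The source vanishes for $j\leq1$, by the axioms of a $t$-structure. It vanishes for all $j$ if $\dim S\leq i$, since then $\tau_{>i}R(U)=0$ for affine $U$. Thus
\begin{equation}\label{partial}
\text{(1) holds if }j\leq1\text{ or if }\dim S\leq i.
\end{equation}
The case $j=0$, $n=i-1$ gives (2). The case $j=1$, $n=i$ gives an extension property, valid for any smooth $V$:
\begin{itemize}
\item[(E)] If $A\subseteq A'$ are objects of $\M_i$, then every morphism $A\to\sH^i(V)$ extends to $A'$ after $V$ is replaced by a dense open subset.
\end{itemize}

We next prove (3). Write the socle of $A$ as a sum of simple objects $T$. Each $T$ is a summand of some $\sH^w(Y)(-a)$ with $\dim Y=w$, $a\geq0$ and $w+a\leq i$. Since $T\notin\M_{i-1}$, we have $w+a=i$. By the K\"unneth formula, $T$ embeds in $\sH^i(Y\times\mathbb G_m^a)$.

Let $W$ be the disjoint union of these varieties $Y\times\mathbb G_m^a$, one for each summand $T$. The socle of $A$ embeds in $\sH^i(W)$. By Lemma~\ref{gysin}, it still embeds after restriction to any dense open subset. By (E), after shrinking $W$ the embedding extends to $A$. A morphism that is injective on the socle is injective, so (3) follows.

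It remains to prove (1) for arbitrary $S$ and $j$. An element of the limit is represented by a morphism $e:N\to A[j]$, where $A\subseteq\sH^i(V)$ is a stable image. By Lemma~\ref{gysin}, (2) and (3), the object $A$ embeds in $\sH^i(W)$ with $\dim W=i$, and continues to do so as $W$ shrinks. By \eqref{partial}, we may shrink $W$ so that the composite
\[
N\xrightarrow{e}A[j]\to\sH^i(W)[j]
\]
is zero. Now apply (E) to $A\subseteq\sH^i(W)$. After shrinking $V$, the inclusion $A\to\sH^i(V)$ factors through $\sH^i(W)$. Hence $e$ becomes zero in $\Hom(N,\sH^i(V)[j])$.
\end{proof}

\subsection{All bidegrees}

Recall that $\M_{-1}$ is generated by the objects $\sH^w(Y)(r)$ with $Y$ smooth projective and $r>w$.

\begin{thm}\label{main2}
Under Assumption~\ref{T}, the following are equivalent.
\begin{enumerate}
\item[(a)] Conjecture~\ref{BH} holds for all $r$, $m$, $X$ and $S$.
\item[(b)] Conjecture~\ref{BH} holds for $X=\Spec(k)$ and all $r$, $m$ and $S$.
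\item[(c)] If $E\in\M$ has no nonzero subobject in $\M_{-1}$, then every Hodge class in $E$ is motivic.
\end{enumerate}
In particular, all three hold if the Hodge realization $\M\to\mathrm{MHS}$ is full.
\end{thm}

\begin{proof}
Clearly (a) implies (b).

\medskip
Assume (b). Let $E$ be as in (c), and let $\alpha\neq0$ be a Hodge class in $E$. Replacing $E$ by a subobject, we may assume that $\alpha$ lies in the realization of no proper subobject. Let $n$ be least with $E\in\M_n$, and let $K$ be the largest subobject of $E$ in $\M_{n-1}$. Then $\overline E=E/K$ is nonzero and has no nonzero subobject in $\M_{n-1}$.

For large $a$, Theorem~\ref{vanishing}(3) applies to $\overline E(-a)$. It gives an embedding $\overline E\subseteq\sH^{n+a}(W)(a)$ that persists as $W$ shrinks. Apply (b) with $(r,m)=(a,a-n)$. After shrinking $W$, the image of $\alpha$ comes from a morphism $\Q\to\sH^{n+a}(W)(a)$. Since the realization is exact and faithful, this morphism factors through $\overline E$. It is onto $\overline E$ by the minimality of $E$, so $\overline E\simeq\Q$.

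Now $\Q\in\M_0$ and $\overline E\notin\M_{n-1}$, which forces $n\leq0$. Hence $K\in\M_{-1}$, and so $K=0$ by the hypothesis on $E$. Thus $\alpha$ is motivic, proving (c).

\medskip
Assume (c). The object $R(X)(r)$ is a sum of shifts of simple objects $P$, and $R(X\times U)=R(X)\otimes R(U)$. So for (a) it suffices to show the following: after shrinking $U$, every Hodge class $\alpha$ in $P\otimes\sH^i(U)$ comes from a morphism $\Q\to P\otimes R(U)[i]$.

Let $A\subseteq\sH^i(V)$ be the stable image. We regard $\alpha$ as a class in $P\otimes A$, and we may assume that it is nonzero there. Let $K$ be the largest subobject of $P\otimes A$ in $\M_{-1}$. It contains no nonzero Hodge class, so (c) gives a nonzero morphism $\Q\to(P\otimes A)/K$.

Consequently $\Q$ is a constituent of $P\otimes T$ for some simple constituent $T$ of $A$. As $P\otimes T$ is semisimple, we get $P^\vee\simeq T$. In particular $P^\vee\in\M_i$, by Lemma~\ref{gysin}. The inclusion of $K$ is adjoint to a morphism $P^\vee\otimes K\to A$ whose source lies in $\M_{i-1}$. That morphism is zero by Theorem~\ref{vanishing}(2), so $K=0$.

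By (c), the class $\alpha$ therefore comes from a morphism $P^\vee\to\sH^i(V)$. The obstruction to lifting this morphism to $(\tau_{\leq i}R(V))[i]$ lies in
\[
\Hom\big(P^\vee,(\tau_{<i}R(V))[i+1]\big).
\]
Since $P^\vee\in\M_i$, Theorem~\ref{vanishing}(1) shows that these groups have direct limit zero. After shrinking $V$ we obtain a morphism $P^\vee\to R(V)[i]$, and its adjoint is the required lift of $\alpha$.
\end{proof}

By \cite[Theorem~1.1]{dJL}, the cokernel of $\cl_{m,m}$ at the generic point is the same with integral and with rational coefficients. This gives the integral Hodge analogue of the Bloch--Kato theorem.

\begin{cor}
Let $k=\C$. If Assumption~\ref{T} holds and the Hodge realization is full on $\M$, then
\[
d\log:K^M_m(\C(S))\longrightarrow H^m(\eta,\Z(m))\cap F^mH^m(\eta,\C)
\]
is surjective for every connected $S$ and every $m\geq0$.
\end{cor}

\end{document}
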